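\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Symp}{Sp}

\begin{document}

\title{Explicit surjectivity for abelian surfaces and $\GL_2$-varieties\\ without classifying subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
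Lombardo gave explicit bounds beyond which the $\ell$-adic Galois image is maximal, for absolutely simple abelian surfaces without complex multiplication and for abelian varieties of $\GL_2$-type. We prove his three theorems by one short argument, which uses no classification of the subgroups of $\GSp_4(\F_\ell)$ or $\GL_2(\F_q)$. The bounds are the same, except that one of the two inequalities required for $\GL_2$-type is no longer needed.
\end{abstract}

\section{Introduction}

This paper concerns the image $G_{\ell^\infty}$ of $\Gal(\overline K/K)$ in the automorphism group of the Tate module $T_\ell(A)$, where $A$ is an abelian variety over a number field $K$ and $\ell$ is a prime. The varieties in question are abelian surfaces and those of the following kind.

\begin{definition}
We say that $A$ is of $\GL_2$-type when $\End_{\overline K}(A)\otimes\Q$ is a totally real field of degree $\dim A$.
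\end{definition}

The group $G_{\ell^\infty}$ commutes with $\End_K(A)$ and preserves the Weil pairing up to scalars. Lombardo \cite{Lo} found an explicit range of primes in which it is subject to no other constraint. He did so separately for surfaces with trivial endomorphisms, for varieties of $\GL_2$-type (including surfaces with real multiplication), and for surfaces with quaternionic multiplication. Our aim is to give a simpler proof, most of which is common to the three cases.

\subsection{Notation and main theorem}

Write $g=\dim A$, $d=[K:\Q]$ and $R=\End_{\overline K}(A)$. Let $h=h(A)$ be the stable Faltings height, in Faltings' normalization, and put
\[
b(d,g,h)=\left((14g)^{64g^2}\,d\,\max(h,\log d,1)^2\right)^{2^{10}g^3}.
\]

\begin{theorem}\label{thm:main}
Assume that $R=\End_K(A)$, and let $\ell$ be a prime unramified in $K$.
\begin{enumerate}
\item[(a)] Let $g=2$ and $R=\Z$. If $\ell>b(2d,4,2h)^{1/4}$ and $A$ is semistable at some place above $\ell$, then $G_{\ell^\infty}=\GSp_4(\Z_\ell)$.
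\item[(b)] Let $A$ be of $\GL_2$-type, with $E=R\otimes\Q$. If $\ell>b(2d,2g,2h)^{1/2}$ and $\ell$ is unramified in $E$, then
\[
G_{\ell^\infty}=\{x\in\GL_2(\cO_E\otimes\Z_\ell) : \det x\in\Z_\ell^\times\}.
\]
\item[(c)] Let $g=2$ and let $R$ be an order of discriminant $\Delta$ in an indefinite quaternion division algebra over $\Q$. If $\ell>b(2d,4,2h)^{1/2}$ and $\ell\nmid\Delta$, then $G_{\ell^\infty}$ is the whole group $\operatorname{Aut}_R(T_\ell(A))\cong(R\otimes\Z_\ell)^\times$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) are Theorems 1.3 and 1.7 of \cite{Lo}. Part (b) is Theorem 1.4 of \cite{Lo} without its further hypothesis $\ell>b(d,g,h)^g$, and for $g=2$ it is Corollary 1.5 there. As in \cite{Lo}, the arithmetic inputs are the isogeny theorem and, for (a) only, Raynaud's theorem on tame inertia. Beyond textbook algebra, the only group theory we quote is Jordan's theorem on finite subgroups of $\GL_n(\mathbb C)$, for $n\le4$.

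\medskip

We turn to earlier work. Without explicit bounds, the theorem goes back to Serre \cite{Se72,Se86}, Ribet \cite{Ri}, and Ohta \cite{Oh} and Jacobson. Masser and W\"ustholz \cite{MW2} showed how isogeny estimates make such results effective for elliptic curves, and Dieulefait \cite{Di} used inertia to exclude maximal subgroups for surfaces over $\Q$. Lombardo combines these methods. For (a) he goes through the list of maximal subgroups of $\GSp_4(\F_\ell)$. For (b) and (c) he goes through Dickson's list, and (b) also requires a treatment of subfield subgroups, of subgroups of a product of two factors, and of the passage from two factors to many. He further needs bounds for the degree of a polarization and for the index of $R$ in a maximal order.

Among later papers, Bisatt and Lombardo \cite{BL} treat higher dimensions by means of Aschbacher's classification. Chen \cite{Ch1} bounds the adelic index for $\GL_2$-type using Lombardo's theorem as an input, and in \cite{Ch2} handles products through Dickson's list, Goursat's lemma and the automorphisms of $\operatorname{PSL}_2(\F_q)$. Closest in spirit to our proof is Zywina's general theorem \cite{Zy}, which replaces lists of maximal subgroups by the structure theorems of Nori and Larsen--Pink. Its constants are not computed and its bound involves an auxiliary place of $K$, so it does not give Theorem \ref{thm:main}.

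\medskip

Here is the plan, with the sources of its ideas. Section \ref{sec:prelim} deduces from the isogeny theorem that the residual representation stays irreducible on subgroups of small index. The method is that of \cite{MW2,Lo}, arranged so as to cover the three cases at once.

Section \ref{sec:unip} introduces the span $\fg$ of the logarithms of the unipotent elements in the residual image. Jordan's theorem shows that $\fg\neq0$, and a counting argument shows that the image is large as soon as $\fg$ is the full Lie algebra. This scheme is due to Nori \cite{No} and Gabber \cite[Theorem 12.4.1]{Ka}; see the account in \cite[\S2]{Br}. We do the count by the usual linear independence argument of the polynomial method, which takes a few lines and gives an explicit constant.

What remains is to determine $\fg$. This is a linear problem, so it can be solved over $\overline{\F}_\ell$, where subfields and products of factors need no separate treatment. We solve it for (a) in Section \ref{sec:trivial}, and for (b) and (c) in Section \ref{sec:rank2}. In the former, tame inertia stands in for the Hodge decomposition, as in \cite{Se86}, and the last step is modelled on Zarhin's computation of the Hodge group of a K3 surface \cite{Za}.

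\section{Preliminaries}\label{sec:prelim}

From now on $A$ and $\ell$ satisfy the hypotheses of one of the three parts of Theorem \ref{thm:main}. Let $E$ be the centre of $R\otimes\Q$, so that $E=\Q$ in cases (a) and (c), and let $\cO_\ell=\cO_E\otimes\Z_\ell$. Set
\[
(n,m)=(4,1)\ \text{in case (a)},\qquad (2,1)\ \text{in case (b)},\qquad (2,2)\ \text{in case (c)}.
\]
In every case the lower bound on $\ell$ reads
\begin{equation}\label{eq:ell}
\ell^n>b(2d,2g,2h).
\end{equation}
Put $J=7^{32}$, $c=(14g)^{64g^2}$ and $\mu=\max(h,\log d,1)$. Since $J\le c$ and $\max(h,\log(Jd),1)\le J\mu$, we have
\begin{equation}\label{eq:room}
(15g)^{5g}<b(Jd,g,h)\le(c^4d\mu^2)^{2^{10}g^3}\le b(2d,2g,2h)^{1/8}<\ell .
\end{equation}

\subsection{Isogenies}

We use Gaudron and R\'emond's explicit version of the isogeny theorem of \cite{MW1}.

\begin{theorem}[{\cite[Th\'eor\`eme 1.4]{GR}}]
If $X$ and $X'$ are isogenous abelian varieties over a number field $L$, then some $L$-isogeny $X'\to X$ has degree at most $b([L:\Q],\dim X,h(X))$.
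\end{theorem}

Let $\Gamma\subset X(\overline L)$ be a finite subgroup stable under $\Gal(\overline L/L)$. Composing $X\to X/\Gamma$ with such an isogeny $X/\Gamma\to X$, we get an isogeny $f\in\End_L(X)$ with
\begin{equation}\label{eq:isog}
\Gamma\subseteq\ker f,\qquad[\ker f:\Gamma]\le b([L:\Q],\dim X,h(X)).
\end{equation}
We apply this to $A$ and to $A^2$, whose height is $2h$.

\subsection{The Tate module}

Let $\chi_\ell$ denote the $\ell$-adic cyclotomic character.

\begin{lemma}\label{lem:tate}
There is a free $\cO_\ell$-module $T$ of rank $n$, with a perfect alternating $\cO_\ell$-bilinear form, on which $\Gal(\overline K/K)$ acts by $\cO_\ell$-linear similitudes of multiplier $\chi_\ell$, such that $T_\ell(A)\cong T^m$ as Galois modules and $R$ acts on $T^m$ through $\operatorname{M}_m(\cO_\ell)$.
\end{lemma}

\begin{proof}
Let $e$ be the Weil pairing of any polarization defined over $K$. Let $\Lambda\supseteq T_\ell(A)$ be a Galois-stable lattice in $T_\ell(A)\otimes\Q_\ell$, and apply \eqref{eq:isog} to $\Gamma=\Lambda/T_\ell(A)\subset A[\ell^\infty]$. The index is less than $\ell$ by \eqref{eq:room}, so $\Gamma$ is the $\ell$-primary part of $\ker f$. In other words, $T_\ell(A)=f\Lambda$ with $f\in R$.

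In case (a), let $\Lambda$ be the dual lattice of $T=T_\ell(A)$ for $e$. Then $f$ is an integer and $f^{-1}e$ is perfect on $T$. In case (b), let $\Lambda=\cO_\ell T_\ell(A)$. Then $T=T_\ell(A)=f\Lambda$ is an $\cO_\ell$-lattice in a free $(E\otimes\Q_\ell)$-module of rank $2$, so it is free of rank $2$. In case (c), we have $R\otimes\Z_\ell\cong\operatorname{M}_2(\Z_\ell)$ because $\ell\nmid\Delta$, and the matrix units split $T_\ell(A)$ as $T^2$.

In cases (b) and (c) we give $T$ the determinant form. We then need the standard fact that $\det_{\cO_\ell}T=\chi_\ell$ (cf.\ \cite[Lemma 4.5.1]{Ri}), whose proof is as follows. Choose a field $E'\subseteq R\otimes\Q$ of degree $g$ fixed pointwise by the Rosati involution: in case (b) take $E$, and in case (c) the field generated by a symmetric element outside $\Q$. Then $e$ is the trace of a nondegenerate alternating $(E'\otimes\Q_\ell)$-bilinear form on the rank $2$ module $T_\ell(A)\otimes\Q_\ell$, which therefore has determinant $\chi_\ell$. In both cases this module is isomorphic to $(E'\otimes\Q_\ell)\otimes_{\cO_\ell}T$.
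\end{proof}

Each of the three groups in Theorem \ref{thm:main} is thus the group of elements of $\GSp_n(\cO_\ell)$ with multiplier in $\Z_\ell^\times$. Moreover $\chi_\ell$ maps $\Gal(\overline K/K)$ onto $\Z_\ell^\times$, because $\ell$ is unramified in $K$ and totally ramified in $\Q(\mu_{\ell^\infty})$. So the theorem amounts to the inclusion $\Symp_n(\cO_\ell)\subseteq G_{\ell^\infty}$.

\subsection{The residual representation}

As $\ell$ is unramified in $E$, the ring $F=\cO_\ell/\ell\cO_\ell$ is the product of the residue fields $\F_\lambda$ at the places $\lambda\mid\ell$ of $E$. Accordingly $V=T/\ell T$ is a direct sum of $\F_\lambda$-vector spaces $V_\lambda$ of dimension $n$. Let $G\subseteq\GSp_n(F)$ be the image of Galois on $V$. With $k=\overline{\F}_\ell$, we have
\[
V\otimes_{\F_\ell}k=\bigoplus_\sigma V_\sigma,\qquad V_\sigma=V\otimes_{F,\sigma}k,
\]
where $\sigma$ runs over the ring homomorphisms $F\to k$.

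\begin{proposition}\label{prop:irr}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item[(1)] If $[G:H]\le J$, then every $V_\lambda$ is a simple $\F_\ell[H]$-module.
\item[(2)] If $[G:H]\le2$, then $\End_{\F_\ell[H]}(V)=F$, and the $k[H]$-modules $V_\sigma$ are simple and pairwise non-isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over the extension $L/K$ of degree $[G:H]$ cut out by $H$. For $r\in\{1,2\}$, the endomorphisms of $A^r$ act on $A^r[\ell]=V^{rm}$ through $\operatorname{M}_{rm}(F)$, so they commute with the diagonal action of $B=\End_F(V)$. Hence, if $\Gamma\subseteq A^r[\ell]$ is $H$-stable and the index in \eqref{eq:isog} is prime to $\ell$, then $\Gamma=\ker f\cap A^r[\ell]$ is $B$-stable.

(1) Given an $\F_\ell[H]$-submodule $U\subseteq V_\lambda$, take $\Gamma=U^m\subseteq A[\ell]$. The index is less than $\ell$ by \eqref{eq:room}. So $U$ is $B$-stable, and is therefore $0$ or $V_\lambda$.

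(2) Given $\alpha\in\End_{\F_\ell[H]}(V)$, take $\Gamma=\{(v,\alpha v):v\in V\}\times\{0\}^{2m-2}\subseteq A^2[\ell]$. The isogeny $f$ acts on $T^{2m}\cong(\cO_\ell^{2m})^n$ as $n$ copies of one matrix, so the $\ell$-adic valuation of $\deg f$ is a multiple of $n$. So is that of $|\Gamma|=|F|^n$, and hence that of $[\ker f:\Gamma]$. This index is less than $\ell^n$ by \eqref{eq:ell}, so it is prime to $\ell$. Thus $\Gamma$ is $B$-stable, which means that $\alpha$ commutes with $B$, that is, $\alpha\in F$.

Finally, $V$ is semisimple over $\F_\ell[H]$ by (1). So $\bigoplus V_\sigma$ is a semisimple $k[H]$-module with endomorphism ring $F\otimes k=\prod_\sigma k$, which gives the last assertion.
\end{proof}

\subsection{Lifting}

Let $S=\Symp_n(F)$, and let $\fs=\mathfrak{sp}_n(F)$, regarded as a Lie algebra over $\F_\ell$. The operators $N:v\mapsto a\langle v,w\rangle w$, with $a\in F$ and $w\in V$, have square zero and span $\fs$. The transvections $1+N$ generate $S$, and $S$ is perfect. The following lemma is Serre's; we include its short proof.

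\begin{lemma}\label{lem:lift}
If $G\supseteq S$, then $G_{\ell^\infty}\supseteq\Symp_n(\cO_\ell)$, and so the conclusion of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
The closed commutator subgroup $C$ of $G_{\ell^\infty}$ lies in $\Symp_n(\cO_\ell)$ and maps onto $S$. Lift a transvection $1+N$ to $1+Y\in C$. Since $Y^2\equiv0\pmod\ell$ and $\ell\ge5$, the binomial formula and induction give $(1+Y)^{\ell^r}\equiv1+\ell^rY\pmod{\ell^{r+1}}$ for all $r\ge1$. The kernel of $\Symp_n(\cO_\ell/\ell^{r+1})\to\Symp_n(\cO_\ell/\ell^r)$ is $1+\ell^r\fs$, so these elements generate it. By induction $C$ maps onto every $\Symp_n(\cO_\ell/\ell^r)$, and being closed it equals $\Symp_n(\cO_\ell)$.
\end{proof}

\section{Group theory common to all types}\label{sec:unip}

An element $u\in G$ of $\ell$-power order is unipotent. It lies in $S$ and satisfies $(u-1)^4=0$. Its logarithm $N=\log u$ is a nilpotent element of $\fs$, and $u^t=\exp(tN)$ for $t\in\F_\ell$. Here both series stop at degree $3$.

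\begin{definition}
Let $\fg\subseteq\fs$ be the $\F_\ell$-span of the logarithms of the unipotent elements of $G$.
\end{definition}

The space $\fg$ is stable under conjugation by $G$, and it is a Lie subalgebra. Indeed, for $N$ as above and $Y\in\fg$, the polynomial $\exp(tN)Y\exp(-tN)$ has degree at most $6<\ell$ and maps $\F_\ell$ into $\fg$. So its linear coefficient $[N,Y]$ lies in $\fg$.

\subsection{From the Lie algebra to the group}

\begin{proposition}\label{prop:count}
If $\fg=\fs$, then $G\supseteq S$.
\end{proposition}

\begin{proof}
Let $s=\dim_{\F_\ell}\fs$. It equals $10$, $3g$ or $3$, so $s\le5g$. Choose unipotent elements of $G$ whose logarithms $N_1,\dots,N_s$ form a basis of $\fs$, and $\F_\ell$-linear forms $x_1,\dots,x_s$ on $\operatorname{M}_n(F)$ with $x_j(N_i)=\delta_{ij}$. The polynomial map
\[
\Phi(t_1,\dots,t_s)=\exp(t_1N_1)\cdots\exp(t_sN_s)
\]
sends $\F_\ell^s$ into $G\cap S$. Each polynomial $p_j=x_j(\Phi-1)\in\F_\ell[t_1,\dots,t_s]$ has degree at most $3$ in each variable, and equals $t_j$ plus terms of total degree at least $2$.

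Consider the products $p_1^{a_1}\cdots p_s^{a_s}$ with $0\le a_j<\ell/(3s)$. Their homogeneous parts of lowest degree are the distinct monomials $t_1^{a_1}\cdots t_s^{a_s}$, so they are linearly independent polynomials. They have degree less than $\ell$ in each variable, so they remain independent as functions on $\F_\ell^s$. All these functions factor through $\Phi$, and therefore
\[
|G\cap S|\ge\bigl(\ell/(3s)\bigr)^s.
\]
The order formula for symplectic groups gives $|S|\le\ell^s$. Hence $[S:G\cap S]\le(3s)^s<\ell$, by \eqref{eq:room}. An element of order $\ell$ acts trivially on any set with fewer than $\ell$ elements, in particular on $S/(G\cap S)$. So $G$ contains every transvection, and hence $S$.
\end{proof}

\subsection{Existence of unipotent elements}

\begin{theorem}[{Jordan, with Schur's bound; see \cite[\S36]{CR}}]
A finite subgroup of $\GL_n(\mathbb C)$ has a normal abelian subgroup of index at most $(\sqrt{8n}+1)^{2n^2}$.
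\end{theorem}

For $n\le4$ this bound is less than $J$.

\begin{proposition}\label{prop:exists}
For every $\lambda\mid\ell$, some unipotent element of $G$ acts nontrivially on $V_\lambda$.
\end{proposition}

\begin{proof}
Otherwise the image $G_\lambda$ of $G$ in $\GL_n(\F_\lambda)$ has order prime to $\ell$. By Schur--Zassenhaus it then lifts to $\GL_n(\cO_{E,\lambda})$, and so embeds in $\GL_n(\mathbb C)$. Thus it has a normal abelian subgroup of index at most $J$. Let $D\subseteq\End(V_\lambda)$ be the commutative $\F_\ell$-algebra spanned by this subgroup.

By Proposition \ref{prop:irr}(1), $V_\lambda$ is a simple $D$-module. So $D$ is a field and $V_\lambda$ is a line over it. In particular $D$ is its own commutant, so it contains $\F_\lambda$, and $[D:\F_\lambda]=n$ is even. Conjugation by $G$ preserves $D$ and fixes $\F_\lambda$. Hence a subgroup of $G$ of index at most $2$ commutes with the quadratic extension of $\F_\lambda$ inside $D$. This contradicts Proposition \ref{prop:irr}(2).
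\end{proof}

\subsection{Operators with scalar square}

\begin{lemma}\label{lem:W}
Let $W\subseteq\End_k(V_\sigma)$ be a nonzero space of traceless operators, of dimension at most $5$ and stable under conjugation by $G$. Suppose that $X^2=q(X)\cdot1$ for all $X\in W$, where $q$ is a nondegenerate quadratic form. Then $W$ is a simple $k[G]$-module.
\end{lemma}

\begin{proof}
The group $G$ preserves $q$. If $W$ has a proper nonzero submodule, then that submodule or its orthogonal has dimension at most $2$. So $W$ has a simple submodule $U$ of dimension $1$ or $2$, and $q|_U$ is either zero or nondegenerate.

If $q|_U=0$, the elements of $U$ have square zero and anticommute, so any product of three of them vanishes. Their common kernel is then a $G$-stable subspace of $V_\sigma$ other than $0$ and $V_\sigma$, contrary to Proposition \ref{prop:irr}(2).

If $q|_U$ is nondegenerate, take an orthonormal basis $\{X\}$ or $\{X,Y\}$ of $U$, and put $Z=X$ or $Z=XY=\frac12[X,Y]$ respectively. Then $Z$ is invertible and traceless, hence not scalar. For $x\in G$ we have $xZx^{-1}=\det(x|U)\,Z=\pm Z$. So $Z$ commutes with a subgroup of index at most $2$, contrary to Proposition \ref{prop:irr}(2) and Schur's lemma.
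\end{proof}

\section{Type I -- Surfaces with trivial endomorphisms}\label{sec:trivial}

In this section we are in case (a), so $F=\F_\ell$ and $V=A[\ell]$. A bar denotes extension of scalars to $k$.

\subsection{The grading defined by inertia}

Let $I$ be the inertia group at a place above $\ell$ where $A$ is semistable. Let $\theta_r:I\to\F_{\ell^r}^\times\subset k^\times$ be the fundamental characters of level $r$, chosen compatibly with the norm maps. They are surjective, and $\theta_1=\chi_\ell\bmod\ell$ because $\ell$ is unramified in $K$ \cite[\S1]{Se72}.

\begin{theorem}[{Raynaud \cite[Corollaire 3.4.4]{Ra}; for semistable reduction see \cite[Lemma 4.9]{LV}}]\label{thm:raynaud}
At a semistable place above $\ell$ of absolute ramification index $1$, every Jordan--H\"older factor of $A[\ell]\otimes k$ under inertia is a character $\theta_r^{a_0+a_1\ell+\dots+a_{r-1}\ell^{r-1}}$ with $r\le2g$ and all $a_i\in\{0,1\}$.
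\end{theorem}

A decomposition $\overline V=U_0\oplus U_1$ grades the algebra $\End(\overline V)$ in degrees $-1,0,1$, the maps $U_i\to U_j$ having degree $j-i$.

\begin{lemma}\label{lem:grading}
There is a decomposition $\overline V=U_0\oplus U_1$ into totally isotropic planes for which every $G$-stable subspace of $\End(\overline V)$ is graded.
\end{lemma}

\begin{proof}
Choose $\tau\in I$ such that $\zeta=\theta_{12}(\tau)$ generates $\F_{\ell^{12}}^\times$. Let $\gamma$ be the semisimple part of the image of $\tau$ in $G$; it is a power of that image, so $\gamma\in G$. For $a=(a_0,\dots,a_{11})\in\Z^{12}$ write $\zeta^a=\zeta^{\sum a_i\ell^i}$. By uniqueness of base $\ell$ expansions, $a\mapsto\zeta^a$ is injective on $\{0,1,2\}^{12}$, and hence also on its translate $\{-1,0,1\}^{12}$.

Every $r\le4$ divides $12$, and $\theta_r=\theta_{12}^{1+\ell^r+\dots+\ell^{12-r}}$. So by Theorem \ref{thm:raynaud} each eigenvalue of $\gamma$ is $\zeta^a$ for a unique $a\in\{0,1\}^{12}$, and the multiplier of $\gamma$ is $\zeta^{(1,\dots,1)}$. Let $U_j$ be the sum of the eigenspaces with $a_0=j$. The eigenspaces for $\zeta^a$ and $\zeta^{a'}$ are orthogonal unless $a+a'=(1,\dots,1)$. Thus $U_0$ and $U_1$ are totally isotropic, and so both are planes.

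Conjugation by $\gamma$ is diagonalizable on $\End(\overline V)$, with eigenvalues $\zeta^a$ for $a\in\{-1,0,1\}^{12}$. By injectivity, the eigenspace for $\zeta^a$ is homogeneous of degree $a_0$. A $G$-stable subspace is spanned by eigenvectors, so it is graded.
\end{proof}

\subsection{Surjectivity}

\begin{theorem}[Theorem \ref{thm:main}(a)]
In case (a) we have $\fg=\fs$, and $G_{\ell^\infty}=\GSp_4(\Z_\ell)$.
\end{theorem}

\begin{proof}
Let $W\subset\End(\overline V)$ be the space of traceless operators that are self-adjoint for the symplectic form. It is $G$-stable, and $\overline\fs$ acts faithfully on it by brackets; this is the isomorphism $\mathfrak{sp}_4\cong\mathfrak{so}_5$. Take a basis of $U_1$ followed by the dual basis of $U_0$, and put $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
\[
\overline\fs=\left\{\begin{pmatrix}P&Q\\Q'&-P^{t}\end{pmatrix}:Q,Q'\text{ symmetric}\right\},\qquad
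W=\left\{\begin{pmatrix}P&x\Omega\\y\Omega&P^{t}\end{pmatrix}:\operatorname{tr}P=0,\ x,y\in k\right\}.
\]
The graded pieces of $\overline\fs$ have dimensions $3,4,3$, and those of $W$ have dimensions $1,3,1$. The square of the displayed element of $W$ is the scalar $-\det P-xy$. So $W$ is a simple $k[G]$-module, by Lemma \ref{lem:W}.

We claim that $W$ is also simple under $\overline\fg$. Let $W'$ be a simple $\overline\fg$-submodule. Its $G$-conjugates are simple $\overline\fg$-submodules which span $W$. So $W$ is the direct sum of some of them, and $\dim W'$ divides $5$. If $\dim W'=1$, then $\overline\fg$ acts diagonally on $W$. But $\fg$ contains a nonzero nilpotent element by Proposition \ref{prop:exists}, and its action on $W$ is nonzero and nilpotent. Hence $W'=W$.

By Lemma \ref{lem:grading}, $\overline\fg=\overline\fg_{-1}\oplus\overline\fg_0\oplus\overline\fg_1$. The line $W_{-1}$ generates $W$ under $\overline\fg$, and is stable under $\overline\fg_{-1}\oplus\overline\fg_0$. By Poincar\'e--Birkhoff--Witt it therefore generates $W$ under $\overline\fg_1$ alone. In degree $0$ this says that
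\[
W_0=[\overline\fg_1,W_{-1}].
\]
So $\dim\overline\fg_1\ge3$, that is, $\overline\fg_1=\overline\fs_1$. Starting from $W_1$ instead gives $\overline\fg_{-1}=\overline\fs_{-1}$. Finally $[\overline\fs_1,\overline\fs_{-1}]=\overline\fs_0$, because the products $QQ'$ of symmetric matrices span $\operatorname{M}_2(k)$. Thus $\fg=\fs$, and Proposition \ref{prop:count} and Lemma \ref{lem:lift} finish the proof.
\end{proof}

\section{Types I and II -- Real and quaternionic multiplication}\label{sec:rank2}

In cases (b) and (c) we have $n=2$, so that
\[
\fs\otimes_{\F_\ell}k=\bigoplus_\sigma\mathfrak{sl}(V_\sigma).
\]
In case (c) there is only one summand.

\begin{lemma}\label{lem:ad}
The $k[G]$-modules $\mathfrak{sl}(V_\sigma)$ are simple and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
They are simple by Lemma \ref{lem:W}, applied with $q=-\det$. Choose bases, let $\rho_\sigma:G\to\GL_2(k)$ give the action on $V_\sigma$, and suppose that a linear automorphism $\varphi$ of $\mathfrak{sl}_2(k)$ intertwines the adjoint actions of $\rho_\sigma$ and $\rho_{\sigma'}$. By Schur's lemma $q\circ\varphi$ is a multiple of $q$. As the dimension is odd, we may rescale $\varphi$ so that it lies in $\operatorname{SO}(q)=\operatorname{PGL}_2(k)$, that is, so that it is conjugation by a matrix. After a change of basis we then have $\rho_{\sigma'}=\varepsilon\rho_\sigma$ for a character $\varepsilon$ of $G$.

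The elements of $G$ have determinant in $\F_\ell^\times$, so $\det\rho_\sigma=\det\rho_{\sigma'}$ and $\varepsilon^2=1$. Thus $V_\sigma$ and $V_{\sigma'}$ are isomorphic under $\ker\varepsilon$, a subgroup of index at most $2$. Proposition \ref{prop:irr}(2) gives $\sigma=\sigma'$.
\end{proof}

\begin{theorem}[Theorem \ref{thm:main}(b) and (c)]
In cases (b) and (c) we have $\fg=\fs$, and $G_{\ell^\infty}=\{x\in\GL_2(\cO_\ell):\det x\in\Z_\ell^\times\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ad}, the submodule $\fg\otimes k$ is the sum of some of the $\mathfrak{sl}(V_\sigma)$. Each $\sigma$ factors through an embedding $\F_\lambda\to k$, so Proposition \ref{prop:exists} shows that $\fg$ has nonzero image in every $\mathfrak{sl}(V_\sigma)$. Hence $\fg=\fs$, and we conclude by Proposition \ref{prop:count} and Lemma \ref{lem:lift}.
\end{proof}

\end{document}
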